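# The optimal mean-field error for power-of-$d$ load balancing on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rutten and Mukherjee showed that the stationary occupancy of JSQ($d$) on a bipartite compatibility graph approaches the mean-field fixed point. Their bound on the mean-square error is a negative power of $\ln(1/\max\{\phi^2,\gamma\})$, where $\phi$ is the largest load imbalance and $\gamma$ is the mean inverse dispatcher degree. We prove the bound $O(\gamma^2+\chi^2+1/N)$, where $N$ is the number of servers and $\chi\le\phi^2$ is an averaged imbalance. The only assumption is a margin in the exact stability condition. A matching lower bound holds for every graph with $\phi$ below a fixed constant. In particular, on every biregular graph of dispatcher degree $k$, the mean-square error is of order $k^{-2}+N^{-1}$, and the mean queue length exceeds its mean-field value by an amount of order $1/k$.

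## 1. Introduction

### 1.1 The model

Fix an integer $d\ge2$ and numbers $0<\lambda<\rho_0<1$, and put $\theta=\rho_0^{1/4}$. Constants $c,C>0$, including those implicit in $\asymp$ and $O(\cdot)$, depend only on $d,\lambda,\rho_0$.

Let $G$ be a bipartite graph between a set $V$ of $N$ servers and a set $W$ of $M$ dispatchers. Dispatcher $w$ has degree $n_w\ge1$ and receives jobs as a Poisson process of rate $\lambda N/M$. Each job samples $d$ neighbours of its dispatcher uniformly with replacement. It joins a shortest sampled queue, with ties broken at random. Service times are exponential with mean one.

Write $\langle\cdot\rangle_V$ and $\langle\cdot\rangle_W$ for uniform averages. For $f:V\to\mathbb R$, put $f^w=n_w^{-1}\sum_{v\sim w}f_v$. For a vector $x$ of queue lengths, the global and local occupancies are
$$q_i(x)=\langle \mathbf 1\{x\ge i\}\rangle_V,\qquad q_i^w(x)=(\mathbf 1\{x\ge i\})^w .$$
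Let $X$ be the stationary queue-length vector, and write $q_i=q_i(X)$ and $q_i^w=q_i^w(X)$. The mean-field fixed point [8, 12] is $q_i^*=\lambda^{(d^i-1)/(d-1)}$. We study
$$\mathcal E(G)=\sum_{i\ge1}\mathbb E(q_i-q_i^*)^2 .$$

The relative load imbalance of server $v$ is
$$\varepsilon_v=\frac NM\sum_{w\sim v}\frac1{n_w}-1 .$$
The parameters used in [10] are
$$\phi=\max_v|\varepsilon_v|,\qquad \gamma=\langle 1/n_w\rangle_W,\qquad \rho=\lambda\max_v(1+\varepsilon_v).$$

### 1.2 Previous results

Rutten and Mukherjee [10, Theorem 3.1 of the arXiv version] proved that, if $\rho\le\rho_0$ and $\max\{\phi^2,\gamma\}\le1$, then
$$\mathcal E(G)\le \frac{C}{\big(\ln(1/\max\{\phi^2,\gamma\})\big)^{\alpha}}\tag{1.1}$$
for a constant $\alpha>0$. To my knowledge, this is the best previous stationary bound for general graphs.

Other results on graphs require expansion [9] or concern finite time horizons [1, 3]. On the complete graph, Luczak and McDiarmid [7] showed that the bias is of order $1/N$ up to logarithmic factors. For exchangeable mean-field models, Ying [13] and Gast [5] obtained $O(1/N)$ bounds on the mean-square error and the bias. Ying [14] recently extended such stationary bounds to heterogeneous agents interacting through a global occupancy. That setting does not include interaction through the neighbourhoods of a sparse graph.

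### 1.3 New results

We replace $\phi^2$ and $\rho$ by
$$\chi=\langle\min\{\varepsilon^2,|\varepsilon|\}\rangle_V\le\phi^2,\qquad
\rho_*=\max_{\emptyset\ne S\subseteq V}\frac{\lambda N}{|S|}\big\langle(\mathbf 1_S^w)^d\big\rangle_W\le\rho .$$
A stationary law exists if and only if $\rho_*<1$ (Lemma 5). Put $\Delta=\gamma+\chi$, and let $\|\cdot\|_p$ denote the $L^p$ norm of a random variable.

**Theorem 1 (upper bound).** If $\rho_*\le\rho_0$, then for every $i\ge1$,
$$|\mathbb Eq_i-q_i^*|\le C\theta^i\Delta,\qquad \|q_i-q_i^*\|_2\le C\theta^i(\Delta+N^{-1/2}).$$
In particular,
$$\mathcal E(G)\le C\Big(\gamma^2+\chi^2+\frac1N\Big)\le C\Big(\gamma^2+\phi^4+\frac1N\Big).$$

Since $\gamma\ge1/N$, this implies (1.1) under a weaker hypothesis. It also gives convergence whenever $\gamma\to0$ and $\langle|\varepsilon|\rangle_V\to0$, without requiring $\phi\to0$.

**Theorem 2 (sharpness on each graph).** There is a constant $\phi_0\in(0,1/2]$ such that every graph with $\phi\le\phi_0$ satisfies $\rho_*\le\rho_0$ and
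$$\mathcal E(G)\asymp\gamma^2+\chi^2+\frac1N,\qquad \mathbb E\langle X\rangle_V-\sum_{i\ge1}q_i^*\asymp\gamma+\chi .$$

I do not prove this global lower bound for $\phi>\phi_0$. For the local error, the order is determined with no restriction on $\phi$.

**Theorem 3 (local error).** If $\rho_*\le\rho_0$, then
$$\Lambda(G):=\sup_{i\ge1}\Big\{\mathbb E\big\langle(q_i^w-q_i^*)^2\big\rangle_W+\big\langle(2+\varepsilon_v)(\mathbb P(X_v\ge i)-q_i^*)^2\big\rangle_V\Big\}\asymp\gamma+\chi .$$

For the two graph classes studied in [10], we obtain the following.

**Corollary 4.**

(a) If $\varepsilon\equiv0$, then $\mathcal E(G)\asymp\gamma^2+1/N$. In particular, every biregular graph of dispatcher degree $k$ has $\mathcal E(G)\asymp k^{-2}+N^{-1}$.

(b) Place $N\ge3$ servers and $M$ dispatchers independently and uniformly on the unit torus. Join each dispatcher to the servers in the ball of volume $\mu$ around it. Suppose $\mu M\ge C_1\ln N$ and $\mu N\ge C_1\ln(N+M)$, where $C_1$ is a sufficiently large constant, and put $k=\mu\min\{M,N\}$. Then there is an event $\mathcal G$ for the graph, of probability at least $1-4N^{-2}$, on which the system is stable, and
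$$\mathbb E[\mathcal E(G)\mid\mathcal G]\le C(k^{-2}+N^{-1}).$$
If $M\ge N$, this order is exact.

Part (a) shows that $\gamma\to0$ is necessary for convergence on regular graphs, which [10] inferred from simulations. It also shows that a biregular graph attains the complete-graph accuracy $O(1/N)$ exactly when $k$ is at least of order $\sqrt N$.

### 1.4 Method

The proof in [10] combines a mixing estimate with a finite-time Grönwall bound. We work directly in stationarity. We couple $X$ with independent queues whose arrival rates are shifted up or down by an amount of order $\tau$. A one-sided weighted $\ell^1$ distance then contracts, and the main sources of error are the local fluctuations that exceed $\tau$. Integrating over $\tau$ turns these linear estimates into sharp quadratic ones.

Several ingredients have precedents. The monotonicity is that of [10]. Comparison with independent particles follows Sznitman [11], and the weights are inspired by Mitzenmacher's potential [8]. Integration over one-sided comparisons is analogous to the use of Kruzhkov's entropies [6]. Deducing a bias in $q_2$ from a variance lower bound follows [7].

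## 2. Preliminaries

Put $k_{vw}=\lambda N\mathbf 1\{v\sim w\}/(Mn_w)$, so that $\sum_wk_{vw}=\lambda(1+\varepsilon_v)$. For functions $f$ on $V$ and $F$ on $W$, exchanging sums gives
$$\Big\langle f_v\sum_wk_{vw}F_w\Big\rangle_V=\lambda\langle f^wF_w\rangle_W,\qquad \langle f^w\rangle_W=\langle(1+\varepsilon)f\rangle_V.\tag{2.1}$$
The second identity implies $\rho_*\le\rho$.

Let $h(a,b)=\sum_{j=0}^{d-1}a^jb^{d-1-j}$, so that $(a-b)h(a,b)=a^d-b^d$. On $[0,1]^2$ we have $0\le h\le d$, and both partial derivatives lie in $[0,\binom d2]$. The arrival rate at $v$ in state $x$ is
$$r_v(x)=\sum_wk_{vw}\,h\big(q^w_{x_v}(x),q^w_{x_v+1}(x)\big).$$
Consequently,
$$x\le y\ \text{ and }\ x_v=y_v\quad\Longrightarrow\quad r_v(x)\le r_v(y).\tag{2.2}$$
A job joins a queue of length at least $i$ exactly when all its samples have length at least $i$. Thus
$$\langle r_v(x)\mathbf 1\{x_v\ge i\}\rangle_V=\lambda\langle q_i^w(x)^d\rangle_W.\tag{2.3}$$

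We write $\mathcal L$ for the generator of the chain under discussion. We write $\Gamma(f)=\mathcal L(f^2)-2f\mathcal Lf$ for the sum over transitions of the rate times the squared jump of $f$. All our chains have bounded total jump rate. Hence, by uniformization, $\mathbb E\mathcal Lf=0$ in stationarity for every integrable $f$.

The stability criterion below is that of Foss and Chernova [4]; see also [2]. We include the short proof.

**Lemma 5.** A stationary law exists if and only if $\rho_*<1$. It is then unique, and for $i\ge0$,
$$\mathbb P(X_v=i+1)=\mathbb E[r_v(X)\mathbf 1\{X_v=i\}],\tag{2.4}$$
$$\mathbb Eq_{i+1}=\lambda\mathbb E\langle(q_i^w)^d\rangle_W\le\rho_*^{\,i+1}.\tag{2.5}$$

*Proof.* By definition of $\rho_*$, we have $\lambda\langle q_i^w(x)^d\rangle_W\le\rho_*q_i(x)$. So (2.3) gives $\mathcal L\sum_{j>i}q_j\le\rho_*q_i-q_{i+1}$. Summing over $i\ge0$ yields
$$\mathcal L\sum_jjq_j\le\rho_*-(1-\rho_*)\sum_{i\ge1}q_i .$$
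The empty state is reachable from every state. Foster's criterion therefore gives a unique stationary law when $\rho_*<1$.

For any stationary law, $\mathbb E\mathcal L\mathbf 1\{X_v>i\}=0$ is (2.4). Summing over servers and over levels at least $i$ gives the identity in (2.5). The inequality follows by induction.

Finally, a stationary law charges the empty state, so $\mathbb Er_v(X)=\mathbb P(X_v\ge1)<1$. Since $\sum_{v\in S}r_v\ge\lambda N\langle(\mathbf 1_S^w)^d\rangle_W$, this forces $\rho_*<1$. ∎

From now on assume $\rho_*\le\rho_0$. Then $\mathbb Eq_i$ and $q_i^*$ are both at most $\rho_0^i=\theta^{4i}$.

**Weights.** For $i\ge1$ define
$$\alpha_i=\rho_0+2^{d+1}\theta^{2i},\qquad g_1=1,\qquad g_{i+1}=\theta^3g_i/\alpha_i,\qquad \omega_i=g_1+\dots+g_i,$$
and put $\omega_0=0$. Since $g_{i+1}/g_i=\theta^{-1}(1+2^{d+1}\theta^{2i-4})^{-1}$, we have $g_i\asymp\omega_i\asymp\theta^{-i}$. So there is a constant $\kappa>0$ such that
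$$\alpha_ig_{i+1}-g_i=-(1-\theta^3)g_i\le-\kappa\omega_i\qquad(i\ge1).\tag{2.6}$$

Put $a_i=\lambda d(q_i^*)^{d-1}$. For $i\ge1$ we have $a_i\le d\rho_0^i\le\alpha_i$. Let $\pi_t(j,i)$ be the transition function of the birth–death chain with birth rates $a_i$ and death rate $1$, absorbed at $0$. By (2.6), the drift of $\omega$ for this chain is at most $-\kappa\omega$. Hence
$$\pi_t(j,i)\le e^{-\kappa t}\omega_j/\omega_i\qquad(i,j\ge1).\tag{2.7}$$

Since $d\rho_0^i\le1/2$ for all large $i$, we also have, for every $t\ge0$,
$$y_0=0\ \text{ and }\ 0\le y_{i+1}\le\rho_0^i(dy_i+t)\ \text{ for all }i\quad\Longrightarrow\quad\sum_iy_i\le Ct.\tag{2.8}$$

## 3. Comparison with independent queues

Put $\Delta_1=\Delta$, $\Delta_2=\Delta+N^{-1/2}$ and $\tau_0=(\rho_0-\lambda)/(2d^2)$. For $p\in\{1,2\}$ and $0<\tau\le\tau_0$, define
$$e_p(\tau)=\Delta_p+\langle(|\varepsilon|-\tau)_+\rangle_V+\big\langle\min\{n_w^{-1/2},\,n_w^{-2}\tau^{-3}\}\big\rangle_W .$$
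The middle term has integral at most $\chi$ over $(0,1)$. The last has integral $3\gamma/2$ over $(0,\infty)$. As $e_p$ is nonincreasing,
$$\int_0^{\tau_0}e_p(\tau)\,d\tau\le3\Delta_p,\qquad e_p(\tau_0)\le C\Delta_p.\tag{3.1}$$

### 3.1 The independent system

Fix $\tau\in(0,\tau_0]$ and let $s=2d^2\tau$ or $s=-2d^2\tau$. Define
$$u_0=1,\qquad u_{i+1}=(\lambda u_i^d+su_i)_+ .$$
Then $u_{i+1}\le\rho_0u_i$, so $u_i\le\theta^{4i}$. Also $|u_{i+1}-q_{i+1}^*|\le\rho_0^i(d|u_i-q_i^*|+|s|)$. By (2.8), there is a constant $C_0$ such that
$$|u_i-q_i^*|\le C_0\tau.\tag{3.2}$$

On $\{i:u_i>0\}$, consider the birth–death chain with death rate $1$ and birth rates
$$b_i=\frac{u_{i+1}-u_{i+2}}{u_i-u_{i+1}} .$$
By detailed balance, its stationary tail probabilities are $u_i$. The recursion for $u$ and the inequality $a_+-b_+\le(a-b)_+$ give
$$b_i=\lambda h(u_i,u_{i+1})+s\quad(s>0),\qquad b_i\le(\lambda h(u_i,u_{i+1})+s)_+\quad(s<0).\tag{3.3}$$

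Let $Y=(Y_v)_{v\in V}$ consist of independent stationary copies of this chain, and put $\eta_{v,i}=\mathbf 1\{Y_v\ge i\}-u_i$. For a deterministic $\psi\in[0,1]^V$, set
$$Z_i^w=(\psi\eta_i)^w,\qquad H_i=\big\langle(|Z_i^w|-\min\{\tau,\theta^{2i}\})_+\big\rangle_W,\qquad H=\sum_{i\ge1}\omega_iH_i .$$
Also set
$$B=\langle\omega_{Y_v+1}(|\varepsilon_v|-\tau)_+\rangle_V .$$

**Lemma 6.** For $p=1,2$, uniformly in $\psi$, we have $\|H\|_p+\|B\|_p\le Ce_p(\tau)$.

*Proof.* Independence gives $\mathbb E(Z_i^w)^2\le u_i/n_w$ and $\mathbb E(Z_i^w)^4\le4u_i/n_w^2$. Apply the inequality $(|z|-t)_+\le\min\{|z|,z^2/t,z^4/t^3\}$ with $t=\theta^{2i}$ and with $t=\tau$. This yields
$$\mathbb EH_i\le\theta^{2i}\Big(\gamma+4\big\langle\min\{n_w^{-1/2},n_w^{-2}\tau^{-3}\}\big\rangle_W\Big).$$
Since $\mathbb E\omega_{Y_v+1}^2\le C$, we also have $\mathbb EB\le Ce_1(\tau)$. This proves the case $p=1$.

Flipping the variable $\mathbf 1\{Y_v\ge i\}$ changes $H_i$ by at most $(1+\varepsilon_v)/N$. The Efron–Stein inequality and independence give
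$$\operatorname{Var}H_i\le\frac{\theta^{4i}}{N^2}\sum_v(1+\varepsilon_v)^2,\qquad \operatorname{Var}B\le\frac C{N^2}\sum_v\varepsilon_v^2 .$$
Separating the servers with $|\varepsilon_v|>1$ shows that $N^{-2}\sum_v(1+|\varepsilon_v|)^2\le4/N+4\chi^2\le4\Delta_2^2$. Thus $\|B\|_2\le Ce_2(\tau)$ and $\|H_i\|_2\le C\theta^{2i}e_2(\tau)$. Now sum with the weights $\omega_i$. ∎

### 3.2 One-sided contraction

Write $(x,y)=(X,Y)$ if $s>0$, and $(x,y)=(Y,X)$ if $s<0$. Put
$$S_i=\{v:x_v\ge i>y_v\},\qquad D=\frac1N\sum_{i\ge1}\omega_i|S_i| .$$

**Proposition 7.** For each $\tau$ and each sign of $s$, there is a coupling of $X$ and $Y$ with $\|D\|_p\le Ce_p(\tau)$ for $p=1,2$.

*Proof.* Use the same service clock at $v$ in both systems. Let arrivals at $v$ occur simultaneously at rate $\min\{r_v(X),b_{Y_v}\}$, and separately at the remaining rates. Start both marginals in stationarity. The time-averaged laws of the pair are tight, and any limit is stationary with the correct marginals. We work under such a limit, and take $\psi=1$ in the definitions of $Z$ and $H$.

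*Step 1: the drift of $D$.* Services contribute $-\sum_ig_i|S_i|/N$. If the arrival rates of $x$ and $y$ are $r'$ and $r''$, then arrivals contribute
$$\mathcal A(r',r'')=\Big\langle\mathbf 1\{x_v>y_v\}(\omega_{x_v+1}r'_v-\omega_{y_v+1}r''_v)+\mathbf 1\{x_v=y_v\}\,\omega_{x_v+1}(r'_v-r''_v)_+\Big\rangle_V .$$

*Step 2: replacing $b_{Y_v}$ by $r_v(Y)$.* The actual arrival contribution exceeds $\mathcal A(r(x),r(y))$ by at most $\langle\omega_{Y_v+1}(\pm(r_v(Y)-b_{Y_v}))_+\rangle_V$, where $\pm$ is the sign of $s$. Fix $v$ and put $i=Y_v$. By (3.3),
$$(\pm(r_v(Y)-b_i))_+\le\big(|r_v(Y)-\lambda h(u_i,u_{i+1})|-2d^2\tau\big)_+ .$$
The bounds on $h$, together with $\sum_wk_{vw}\le1+|\varepsilon_v|$ and $\tau\le1$, give
$$\begin{aligned}
|r_v(Y)-\lambda h(u_i,u_{i+1})|&\le d|\varepsilon_v|+\binom d2\sum_wk_{vw}(|Z_i^w|+|Z_{i+1}^w|)\\
&\le2d^2\tau+d^2(|\varepsilon_v|-\tau)_++\binom d2\sum_{j\in\{i,i+1\}}\sum_wk_{vw}(|Z_j^w|-\tau)_+ .
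\end{aligned}$$
The shift cancels the term $2d^2\tau$. We have $Z_0^w=0$, and $\omega_{i+1}\le C\omega_j$ for the positive indices $j\in\{i,i+1\}$. By (2.1), the replacement therefore costs at most $C(B+H)$.

*Step 3: a lattice inequality.* By (2.3),
$$\Psi(x):=\langle\omega_{x_v+1}r_v(x)\rangle_V=\lambda\sum_{i\ge0}g_{i+1}\langle q_i^w(x)^d\rangle_W .$$
We claim that
$$\mathcal A(r(x),r(y))\le\min\{\Psi(x\vee y)-\Psi(y),\ \Psi(x)-\Psi(x\wedge y)\}.\tag{3.4}$$

First let $z=x\vee y$. By (2.2), $r_v(z)\ge r_v(x)$ if $x_v\ge y_v$, and $r_v(z)\ge r_v(y)$ if $x_v\le y_v$. In each of the cases $x_v>y_v$, $x_v=y_v$ and $x_v<y_v$, the $v$th term of $\mathcal A$ is thus at most $\omega_{z_v+1}r_v(z)-\omega_{y_v+1}r_v(y)$.

Next let $z=x\wedge y$. Then $r_v(z)\le r_v(y)$ if $x_v\ge y_v$, and $r_v(z)\le r_v(x)$ if $x_v\le y_v$. The $v$th term is thus at most $\omega_{x_v+1}r_v(x)-\omega_{z_v+1}r_v(z)$. This proves (3.4).

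*Step 4: contraction.* Use the first bound in (3.4) when $s>0$, and the second when $s<0$. Put $\xi=q_i^w(Y)$ and $\delta=\mathbf 1_{S_i}^w$. The term indexed by $(i,w)$ is $(\xi+\delta)^d-\xi^d$ in the first case and $\xi^d-(\xi-\delta)^d$ in the second. Both are at most
$$\delta^d+2^d\xi\delta\le\delta^d+2^{d+1}\theta^{2i}\delta+2^d(|Z_i^w|-\theta^{2i})_+ .$$
The stability assumption gives $\lambda\langle\delta^d\rangle_W\le\rho_0|S_i|/N$. Also $\lambda(1+\varepsilon_v)\le1+(|\varepsilon_v|-\tau)_+$, so (2.1) gives $\lambda\langle\delta\rangle_W\le|S_i|/N+B$. As $S_0=\emptyset$,
$$\mathcal A(r(x),r(y))\le\sum_{i\ge1}g_{i+1}\Big(\alpha_i\frac{|S_i|}N+2^{d+1}\theta^{2i}B+2^dH_i\Big).$$
Combining this with Steps 1–2 and (2.6), we obtain
$$\mathcal LD\le-\kappa D+C(B+H).\tag{3.5}$$

*Step 5: moments.* The tail bounds $\mathbb Eq_i,u_i\le\theta^{4i}$ imply $\mathbb ED^2<\infty$. Taking expectations in (3.5) and using Lemma 6 proves the case $p=1$.

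A move of one queue between levels $i-1$ and $i$ changes $D$ by at most $\omega_i/N$. In either system, such moves have total mean rate at most $2N\theta^{4i}$, by flow balance. Each transition moves at most one queue in each system. Therefore
$$\mathbb E\Gamma(D)\le \frac CN\sum_i\omega_i^2\theta^{4i}\le \frac CN .$$
Now $\mathbb E\mathcal L(D^2)=0$ and (3.5) give
$$2\kappa\|D\|_2^2\le C\|D\|_2\|B+H\|_2+C/N .$$
Lemma 6 proves the case $p=2$. ∎

## 4. Quadratic estimates

Define
$$\zeta_{v,i}=\mathbf 1\{X_v\ge i\}-q_i^*,\qquad m_{v,i}=\mathbb E\zeta_{v,i},\qquad T_i=\langle\varepsilon\zeta_i\rangle_V .$$
Thus $\zeta_i^w=q_i^w-q_i^*$. Let $U=\{v:\varepsilon_v>1\}$. By (2.1),
$$\langle\mathbf 1_U^w\rangle_W=\langle(1+\varepsilon)\mathbf 1_U\rangle_V\le2\chi.\tag{4.1}$$

**Proposition 8.** Let $p\in\{1,2\}$.

(a) For every deterministic $\psi\in[-1,1]^V$ vanishing on $U$,
$$\Big\|\sum_{i\ge1}\omega_i\big\langle((\psi\zeta_i)^w)^2\big\rangle_W\Big\|_p\le C\Delta_p .$$

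(b) $\sum_{i\ge1}\omega_i\langle m_i^2\rangle_V\le C\Delta$.

(c) $\sup_i\|\langle(\zeta_i^w)^2\rangle_W\|_p\le C\Delta_p$ and $\big\|\sum_{i\ge1}\omega_i\langle|\zeta_i^w|^d\rangle_W\big\|_p\le C\Delta_p$.

(d) For every $i\ge1$, $|\mathbb ET_i|\le C\Delta$ and $\|T_i\|_2\le C\Delta_2$.

*Proof.* In the coupling of Proposition 7 with sign $\pm$, (3.2) gives
$$\pm\zeta_{v,i}\le\mathbf 1_{S_i}(v)\pm\eta_{v,i}+C_0\tau.\tag{4.2}$$
Let $K=\max\{C_0+1,1/\tau_0\}$. For $|a|\le1$,
$$a^2=2K\int_0^{\tau_0}\big[(a-K\tau)_++(-a-K\tau)_+\big]\,d\tau.\tag{4.3}$$

(a) By splitting $\psi$ into positive and negative parts, we may assume $\psi\ge0$. From (4.2),
$$(\pm(\psi\zeta_i)^w-K\tau)_+\le(\psi\mathbf 1_{S_i})^w+(|Z_i^w|-\tau)_+ .$$
Since $\psi$ vanishes on $U$, we have $\langle(\psi\mathbf 1_{S_i})^w\rangle_W\le2|S_i|/N$. Hence
$$\Big\|\sum_i\omega_i\big\langle(\pm(\psi\zeta_i)^w-K\tau)_+\big\rangle_W\Big\|_p\le\|2D+H\|_p\le Ce_p(\tau).$$
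The left side depends only on the law of $X$, so the couplings for different $\tau$ need not be related. Integrate over $\tau$, using (4.3), Minkowski's inequality and (3.1).

(b) Taking expectations in (4.2) gives $(\pm m_{v,i}-K\tau)_+\le\mathbb P(v\in S_i)$. Therefore
$$\sum_i\omega_i\langle(\pm m_i-K\tau)_+\rangle_V\le\mathbb ED\le Ce_1(\tau).$$
Integrate as in (a).

(c) Write $\zeta_i^w=(\mathbf 1_{V\setminus U}\zeta_i)^w+(\mathbf 1_U\zeta_i)^w$. Part (a) handles the first summand in both assertions. The square of the second summand is at most $\mathbf 1_U^w$, so (4.1) proves the first assertion.

For the second assertion, use the coupling with $s>0$ and $\tau=\tau_0$. There $|\zeta_{v,i}|\le\mathbf 1_{S_i}(v)+\mathbf 1\{Y_v\ge i\}+q_i^*$. The stability assumption and (2.1) give
$$\big\langle|(\mathbf 1_U\zeta_i)^w|^d\big\rangle_W\le C\frac{|S_i|}N+C\big\langle(1+\varepsilon)\mathbf 1_U(\mathbf 1\{Y\ge i\}+q_i^*)\big\rangle_V .$$
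By (4.1), the last term has $L^2$ norm at most $C\chi\theta^{2i}$. Sum with the weights $\omega_i$, and use $\|D\|_p\le Ce_p(\tau_0)\le C\Delta_p$.

(d) Splitting according to whether $|\varepsilon_v|>1$ and using (b) gives
$$|\mathbb ET_i|\le\chi+(\chi\langle m_i^2\rangle_V)^{1/2}\le C\Delta .$$
For a deterministic set $A\subseteq V$, (4.2) gives
$$(\pm\langle\mathbf 1_A\zeta_i\rangle_V)_+\le D+|\langle\mathbf 1_A\eta_i\rangle_V|+C_0\tau|A|/N .$$
The middle term has $L^2$ norm at most $N^{-1/2}$. Using both signs, we get
$$\|\langle\mathbf 1_A\zeta_i\rangle_V\|_2\le C(e_2(\tau)+\tau|A|/N).$$
The integral $\int_0^{\tau_0}(\mathbf 1\{\varepsilon_v>\tau\}-\mathbf 1\{\varepsilon_v<-\tau\})\,d\tau$ differs from $\varepsilon_v$ by $(|\varepsilon_v|-\tau_0)_+$ in absolute value. Consequently,
$$\|T_i\|_2\le e_1(\tau_0)+C\int_0^{\tau_0}\big(e_2(\tau)+\tau\langle\mathbf 1\{|\varepsilon|>\tau\}\rangle_V\big)\,d\tau\le C\Delta_2 .\qquad∎$$

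## 5. Proof of Theorem 1

Put $z_i=q_i-q_i^*$ and
$$J_i=\lambda\big\langle(q_i^w)^d-(q_i^*)^d-d(q_i^*)^{d-1}\zeta_i^w\big\rangle_W .$$
Convexity and the binomial formula give
$$0\le J_i\le2^dq_i^*\langle(\zeta_i^w)^2\rangle_W+\langle|\zeta_i^w|^d\rangle_W .$$
By (2.1), $\langle\zeta_i^w\rangle_W=z_i+T_i$. Since $\lambda(q_i^*)^d=q_{i+1}^*$,
$$\lambda\langle(q_i^w)^d\rangle_W=q_{i+1}^*+a_iz_i+R_i,\qquad R_i:=a_iT_i+J_i.\tag{5.1}$$
Here $z_0=R_0=0$. As $\sum_i\omega_i(a_i+q_i^*)\le C$, Proposition 8(c) and (d) imply
$$\sum_i\omega_i|\mathbb ER_i|\le C\Delta,\qquad\Big\|\sum_i\omega_i|R_i|\Big\|_2\le C\Delta_2.\tag{5.2}$$

By (2.3) and (5.1), for $i\ge1$,
$$\mathcal Lz_i=a_{i-1}z_{i-1}-(1+a_i)z_i+z_{i+1}+R_{i-1}-R_i .$$
The linear part is the forward generator of $\pi_t$, which is a bounded operator on $\ell^1$. Run the system in stationarity, and let $\mathcal M_j$ be the martingale part of $z_j$. Variation of constants, applied pathwise in $\ell^1$, gives
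$$z_i(t)=\sum_{j\ge1}\Big[\pi_t(j,i)z_j(0)+\int_0^t\pi_{t-u}(j,i)(R_{j-1}-R_j)(u)\,du+\int_0^t\pi_{t-u}(j,i)\,d\mathcal M_j(u)\Big].\tag{5.3}$$

The jumps of $\mathcal M_j$ have size $1/N$ and mean rate at most $2N\theta^{4j}$. By (2.7), (5.2) and the martingale isometry,
$$\omega_i\|z_i\|_2\le e^{-\kappa t}\sum_j\omega_j\|z_j\|_2+C\Delta_2+CN^{-1/2}\sum_j\omega_j\theta^{2j}.$$
Both series converge, since $\|z_j\|_2\le2\theta^{2j}$ and $\omega_j\le C\theta^{-j}$. Letting $t\to\infty$ gives $\omega_i\|z_i\|_2\le C\Delta_2$.

Taking expectations in (5.3) removes the martingale terms. The first bound in (5.2) then gives $\omega_i|\mathbb Ez_i|\le C\Delta$ in the same way. Since $\omega_i\asymp\theta^{-i}$, the theorem follows. ∎

## 6. Lower bounds

Put $\nu_i=q_i^*-q_{i+1}^*$ and $\beta_i=\lambda h(q_i^*,q_{i+1}^*)$. Then $\beta_i\nu_i=\nu_{i+1}$ and $a_{i+1}\le\beta_i\le a_i$.

### 6.1 Local fluctuations

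**Lemma 9.** For every $A\subseteq V$,
$$\operatorname{Var}\Big(\sum_{v\in A}\mathbf 1\{X_v\ge1\}\Big)\ge\frac1{2+4d}\sum_{v\in A\setminus U}\mathbb P(X_v=1).$$

*Proof.* Let $f(x)=\sum_{v\in A}\mathbf 1\{x_v\ge1\}$ and $f_t=e^{t\mathcal L}f$. By stationarity, $\frac d{dt}\operatorname{Var}f_t(X)=-\mathbb E\Gamma(f_t)$. Hence
$$\operatorname{Var}f(X)\ge\int_0^\infty\mathbb E\Gamma(f_t)\,dt .$$

Suppose $v\in A\setminus U$ and $x_v=1$. Couple two copies of the system started from $x$ and $x-\mathbf 1_{\{v\}}$. Use common service clocks and maximally coupled arrivals at each server, as in Proposition 7. By (2.2), the copies stay ordered.

The total event rate at $v$ is at most $1+2d$. Until the first such event, the two values of $f$ differ by at least one. Thus
$$f_t(x)-f_t(x-\mathbf 1_{\{v\}})\ge e^{-(1+2d)t}.$$
Keep only these service transitions in $\Gamma(f_t)$, and integrate over $t$. ∎

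**Proof of Theorem 3.** The upper bound follows from Proposition 8(b) and (c), together with $\langle(2+\varepsilon)\mathbf 1_U\rangle_V\le3\chi$.

For the lower bound, (2.4) at level $0$ gives
$$\big|\mathbb P(X_v=1)-(1+\varepsilon_v)\beta_0\mathbb P(X_v=0)\big|\le C\sum_wk_{vw}\mathbb E|\zeta_1^w| .$$
Since $\beta_0\nu_0=\nu_1$, it follows that
$$\nu_1|\varepsilon_v|\le C(2+\varepsilon_v)(|m_{v,1}|+|m_{v,2}|)+C\sum_wk_{vw}\mathbb E|\zeta_1^w| .$$
Square, apply Cauchy–Schwarz to the sum, divide by $2+\varepsilon_v$, and average over $v$. This gives
$$\chi\le3\langle\varepsilon^2/(2+\varepsilon)\rangle_V\le C\Lambda(G).$$

Next, Lemma 9 applied to the neighbourhood of $w$ gives
$$(2+4d)\,\mathbb E(\zeta_1^w)^2\ge n_w^{-1}\big(\nu_1+\mathbb E\zeta_1^w-\mathbb E\zeta_2^w-\mathbf 1_U^w\big).$$
Using $|a|\le\nu_1/4+a^2/\nu_1$ twice, we get
$$\frac{\nu_1}{2n_w}\le C\,\mathbb E\big[(\zeta_1^w)^2+(\zeta_2^w)^2\big]+\mathbf 1_U^w .$$
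Averaging over $w$ and using (4.1) gives $\gamma\le C(\Lambda(G)+\chi)\le C\Lambda(G)$. ∎

### 6.2 The effect of imbalance

For the global lower bound, we must exclude cancellation between $a_iT_i$ and $J_i$ in (5.1). We use the fact that the server–dispatcher–server random walk is positive semidefinite.

**Lemma 10.** If $\phi\le1/2$, then $\mathbb ET_i\ge-C\phi\Delta$ for all $i\ge1$, and $\mathbb ET_1\ge c\chi-C\phi\Delta$.

*Proof.* Here $U=\emptyset$ and $\chi=\langle\varepsilon^2\rangle_V$. Define
$$(Pf)_v=\frac{\sum_wk_{vw}f^w}{\lambda(1+\varepsilon_v)},\qquad(f,f')=\langle(1+\varepsilon)ff'\rangle_V,\qquad\tilde\varepsilon=\frac\varepsilon{1+\varepsilon}.$$
The matrix $P$ is stochastic, and (2.1) gives $(f,Pf')=\langle f^w(f')^w\rangle_W$. So $P$ is a self-adjoint, positive semidefinite contraction for this inner product.

*Step 1: linearizing the balance equations.* For $i\ge0$, put $\tilde h_i^w=h(q_i^w,q_{i+1}^w)-h(q_i^*,q_{i+1}^*)$. Since $\mathbf 1\{X_v=i\}=\nu_i+\zeta_{v,i}-\zeta_{v,i+1}$, equation (2.4) reads
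$$\nu_{i+1}+m_{v,i+1}-m_{v,i+2}=(1+\varepsilon_v)\beta_i(\nu_i+m_{v,i}-m_{v,i+1})+\nu_i\sum_wk_{vw}\mathbb E\tilde h_i^w+\sigma_{v,i},$$
where
$$\sigma_{v,i}=\sum_wk_{vw}\mathbb E\big[(\zeta_{v,i}-\zeta_{v,i+1})\tilde h_i^w\big].$$
Differentiating $(a-b)h(a,b)=a^d-b^d$ and applying Taylor's formula gives
$$\lambda\nu_i\tilde h_i^w=(a_i-\beta_i)\zeta_i^w+(\beta_i-a_{i+1})\zeta_{i+1}^w+O\big((\zeta_i^w)^2+(\zeta_{i+1}^w)^2\big).$$
Recall that $m_0=0$. For $i\ge1$ define
$$(\mathcal Km)_i=\beta_{i-1}m_{i-1}+(a_{i-1}-\beta_{i-1})Pm_{i-1}+(\beta_{i-1}-a_i)Pm_i+m_{i+1}-(1+\beta_{i-1})m_i .$$
The balance equations become
$$(\mathcal Km)_i+\nu_i\tilde\varepsilon+\mathrm{err}_i=0\qquad(i\ge1).\tag{6.1}$$

The error $\mathrm{err}_{i+1}$ consists of four kinds of terms. We bound each in the norm $\langle|\cdot|\rangle_V$.

1. The term $\nu_{i+1}(\varepsilon-\tilde\varepsilon)$ has norm at most $2\nu_{i+1}\chi$.
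2. There are bounded multiples of $\varepsilon m_j$ and $\varepsilon Pm_j$, for $j\in\{i,i+1\}$. Their norms are at most $C\theta^{i/2}\Delta$, by Cauchy–Schwarz and Proposition 8(b).
3. The Taylor remainder has norm at most $C\theta^i\Delta$, by (2.1) and Proposition 8(a).
4. For $\sigma_i$, take the deterministic vector $\psi=\operatorname{sgn}\sigma_i$, and note that $|\tilde h_i^w|\le C(|\zeta_i^w|+|\zeta_{i+1}^w|)$. Then (2.1), Cauchy–Schwarz and Proposition 8(a) give
$$\langle|\sigma_i|\rangle_V=\lambda\mathbb E\big\langle(\psi(\zeta_i-\zeta_{i+1}))^w\,\tilde h_i^w\big\rangle_W\le C\theta^i\Delta .$$

Therefore
$$\sum_{i\ge1}\langle|\mathrm{err}_i|\rangle_V\le C\Delta.\tag{6.2}$$

*Step 2: solving (6.1).* Consider a Markov chain on pairs $(i,\ell)$ of nonnegative integers, absorbed when $i=0$. From $(i,\ell)$ with $i\ge1$, it moves

- to $(i-1,\ell)$ at rate $1$;
- to $(i+1,\ell)$ at rate $\beta_i$;
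- to $(i+1,\ell+1)$ at rate $a_i-\beta_i$;
- to $(i,\ell+1)$ at rate $\beta_{i-1}-a_i$.

These rates are nonnegative and sum to $1+\beta_{i-1}$. The first coordinate has transition function $\pi_t$. Let $\pi_t^\ell(j,i)$ be the probability of being at $(i,\ell)$ at time $t$, starting from $(j,0)$. The operator $\mathcal K$ is bounded on summable sequences of vectors, and the forward equations give
$$(e^{t\mathcal K}f)_i=\sum_{j\ge1}\sum_{\ell\ge0}\pi_t^\ell(j,i)P^\ell f_j .$$

Since $|m_{v,j}|\le N\rho_0^j$, (2.7) implies $(e^{t\mathcal K}m)_i\to0$ as $t\to\infty$. Put $I_\ell(j,i)=\int_0^\infty\pi_t^\ell(j,i)\,dt$. Applying $e^{t\mathcal K}$ to (6.1) and integrating over $t$ gives
$$m_i=\sum_{j,\ell}I_\ell(j,i)P^\ell(\nu_j\tilde\varepsilon+\mathrm{err}_j).$$
By the strong Markov property and (2.7),
$$\sum_\ell I_\ell(j,i)\le\int_0^\infty\pi_t(i,i)\,dt\le1/\kappa .$$
The first holding time shows that $I_0(1,1)\ge1/(1+\beta_0)$.

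*Step 3: positivity.* We now have
$$\mathbb ET_i=(\tilde\varepsilon,m_i)=\sum_{j,\ell}I_\ell(j,i)\big[\nu_j(\tilde\varepsilon,P^\ell\tilde\varepsilon)+(P^\ell\tilde\varepsilon,\mathrm{err}_j)\big].$$
Every entry of $P^\ell\tilde\varepsilon$ has absolute value at most $2\phi$. By (6.2), the error terms total at most $C\phi\Delta$ in absolute value. All the other terms are nonnegative. For $i=1$, the term with $j=1$ and $\ell=0$ is at least $c(\tilde\varepsilon,\tilde\varepsilon)$, and $(\tilde\varepsilon,\tilde\varepsilon)\ge2\chi/3$. ∎

### 6.3 Proof of Theorem 2

Take $\phi_0\le1/2$ with $\lambda(1+\phi_0)\le\rho_0$. Then $\rho_*\le\rho_0$, and Theorem 1 gives both upper bounds. We will decrease $\phi_0$ twice below.

Since $h(1,\cdot)\ge1$, (2.4) gives $\mathbb P(X_v=1)\ge\frac\lambda2\mathbb P(X_v=0)$. Also $\mathbb Eq_1=\lambda$ by (2.5), and $U=\emptyset$. Lemma 9 therefore yields
$$\operatorname{Var}q_1\ge c/N,\qquad\operatorname{Var}q_1^w\ge c(1-\mathbb Eq_1^w)/n_w .$$
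For each $w$, either $1-\mathbb Eq_1^w\ge(1-\lambda)/2$ or $\mathbb E\zeta_1^w\ge(1-\lambda)/2$. In both cases $\mathbb E(\zeta_1^w)^2\ge c/n_w$.

For $y\ge0$,
$$y^d-\lambda^d-d\lambda^{d-1}(y-\lambda)=(y-\lambda)^2\sum_{j=0}^{d-2}(j+1)\lambda^jy^{d-2-j}\ge\lambda^{d-2}(y-\lambda)^2 .$$
Hence $\mathbb EJ_1\ge c\gamma$. By (2.5) and (5.1),
$$\mathbb Ez_1=0,\qquad\mathbb Ez_{i+1}=a_i\mathbb Ez_i+a_i\mathbb ET_i+\mathbb EJ_i.\tag{6.3}$$
Lemma 10 now gives $\mathbb Ez_2\ge c\Delta-C\phi\Delta$. After decreasing $\phi_0$ and $c$, we have $\mathbb Ez_2\ge c\Delta$. Therefore
$$\mathcal E(G)\ge\operatorname{Var}q_1+(\mathbb Ez_2)^2\ge c(N^{-1}+\Delta^2).$$

Finally, let $y_i=(-\mathbb Ez_i)_+$. By (6.3), Lemma 10 and $J_i\ge0$, we have $y_{i+1}\le\rho_0^i(dy_i+C\phi\Delta)$. So (2.8) gives $\sum_iy_i\le C\phi\Delta$. Thus
$$\mathbb E\langle X\rangle_V-\sum_{i\ge1}q_i^*=\sum_{i\ge1}\mathbb Ez_i\ge c\Delta-C\phi\Delta .$$
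Decreasing $\phi_0$ once more completes the proof. ∎

## 7. Proof of Corollary 4

Part (a) is Theorem 2 with $\phi=\chi=0$.

For (b), let $n_v$ be the degree of server $v$. The degrees $n_v$ and $n_w$ are binomial, with means $\mu M$ and $\mu N$. Let $\mathcal G$ be the event that every degree is within a factor $1\pm\phi_0/4$ of its mean. As in [10], Chernoff's inequality and a union bound give $\mathbb P(\mathcal G)\ge1-4N^{-2}$ when $C_1$ is large.

On $\mathcal G$ we have $\phi\le\phi_0$ and $\gamma\asymp1/(\mu N)$. Moreover,
$$\varepsilon_v=\Big(\frac{n_v}{\mu M}-1\Big)+\frac1{\mu M}\sum_{w\sim v}\Big(\frac{\mu N}{n_w}-1\Big).$$
By Cauchy–Schwarz, on $\mathcal G$,
$$\chi\le C\Big\langle\Big(\frac{n_v}{\mu M}-1\Big)^2\Big\rangle_V+C\Big\langle\Big(\frac{n_w}{\mu N}-1\Big)^2\Big\rangle_W .$$
A binomial variable with mean $a\ge1$ has fourth central moment at most $4a^2$. Jensen's inequality thus gives $\mathbb E[\chi^2\mathbf 1_{\mathcal G}]\le Ck^{-2}$, and Theorem 1 proves the upper bound. If $M\ge N$, then $\gamma\asymp1/k$ on $\mathcal G$, and Theorem 2 gives the matching lower bound. ∎

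**Remark.** The stability margin in Theorem 1 cannot be dropped. Take $N=2$, $\lambda>1/2$ and dispatchers of degree one. The two servers are independent M/M/1 queues, and the load of one can approach $1$ from below as $M$ grows. Then $\mathcal E(G)\to\infty$, while $\gamma$ and $\chi$ stay bounded.
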